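\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On the arities and orders of irreducible $n$-ary quasigroups\\ whose $(n-1)$-ary retracts are all reducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-ary quasigroup is reducible if it is a repetition-free composition of quasigroups of smaller arity. It is critical if it is irreducible but becomes reducible whenever one of its $n+1$ variables is fixed. Krotov and Potapov proved that no quasigroup of prime order and arity $n\ge4$ is critical.

We describe all critical quasigroups of arity $n\ge5$ in terms of groups, and we find all pairs $(n,q)$, $n\ge4$, for which a critical $n$-ary quasigroup of order $q$ exists. In particular, critical quasigroups exist for every odd arity $n\ge5$, where the least order is $8$. They also exist for odd orders, the least being $27$. The first fact answers a question of Krotov, and the second refutes a conjecture of Bespalov and Krotov.
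\end{abstract}

In this paper we determine exactly for which arities and orders the reducibility of an $n$-ary quasigroup follows from that of its $(n-1)$-ary retracts (Sections~\ref{s:main}--\ref{s:orders}). We then apply the result to quasigroups whose binary retracts are isotopic to a cyclic group of odd order (Section~\ref{s:sub}).

The starting point is the theorem of Krotov and Potapov \cite[Theorem~1]{KP}: an irreducible quasigroup of arity $n\ge4$ has an irreducible retract of arity $n-1$ or $n-2$, and it has one of arity $n-1$ if the order is prime. We use the first of these statements, and we replace primality in the second by a necessary and sufficient condition.

\section{Definitions}

\begin{definition}
A \emph{code} of length $n+1$ is a set $M\subseteq\Sigma_0\times\dots\times\Sigma_n$ such that arbitrary values of any $n$ coordinates extend to exactly one word of $M$. The alphabets $\Sigma_i$ are nonempty, and their common cardinality is the \emph{order} of $M$. Thus a code is the graph $x_0=f(x_1,\dots,x_n)$ of an \emph{$n$-quasigroup} $f$ \cite{Bel}, and we do not distinguish between the two. Codes are \emph{isotopic} if they differ by bijections of the alphabets. They are \emph{equivalent} if a permutation of the coordinates is also allowed.
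\end{definition}

\begin{definition}
Fixing the values of $l$ coordinates, possibly including $x_0$, gives an \emph{$(n-l)$-retract} of $M$. If the image of $M$ under surjections $\Sigma_i\to\bar\Sigma_i$ is a code, it is called a \emph{quotient} of $M$.
\end{definition}

\begin{definition}
A code with coordinate set $I$ is \emph{reducible} if it is given by an equation $g(x_J)=h(x_{I\setminus J})$, where $g$ and $h$ are quasigroups and $2\le|J|\le|I|-2$. This is the permutable reducibility of \cite{KP}. An $n$-quasigroup, $n\ge4$, is \emph{critical} if it is irreducible and all its $(n-1)$-retracts are reducible.
\end{definition}

\begin{definition}
An \emph{$n$-frame} $(\Gamma,A,B,T)$ consists of a group $\Gamma$, normal subgroups $A,B$ with $\Gamma=AB$, and a set $T\subseteq\Gamma$ containing $1$, such that:
\begin{itemize}
\item $T$ meets every coset of $A$ and every coset of $B$ in exactly one element;
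\item $gT=T\psi(g)$ for all $g\in\Gamma$, where the automorphism $\psi$ of $\Gamma$ is the identity if $n$ is odd and interchanges $A$ and $B$ if $n$ is even.
\end{itemize}
Its \emph{order} is $|A|$. The frame is \emph{proper} if $[A,B]\ne1$ and $T$ is not a subgroup.
\end{definition}

\begin{definition}
Let $n\ge4$. A positive integer $q$ is \emph{exceptional} for $n$ if one of the following holds, where $P,P_1,P_2$ are prime powers greater than $1$, not necessarily coprime:
\begin{itemize}
\item[(a)] $q$ is divisible by the cube of a prime;
\item[(b)] $n$ is odd and $q=Ps$, where $s$ is composite and $\gcd(s,P-1)>1$;
\item[(c)] $n$ is even, and $q$ is even and greater than $2$;
\item[(d)] $n$ is even and $q=P_1P_2s$, where $\gcd(s,P_1-1)>1$ and $\gcd(s,P_2-1)>1$.
\end{itemize}
Every multiple of an exceptional number is exceptional.
\end{definition}

\section{Main results}\label{s:main}

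We consider two families of $n$-quasigroups. The \emph{code of an $n$-frame} is defined by
\begin{equation}\label{eq:I}
x_0x_1\cdots x_n\in T,\qquad x_0,x_2,x_4,\ldots\in A,\quad x_1,x_3,x_5,\ldots\in B.
\end{equation}
For odd $n$ and a nonabelian group $G$ in which all squares are central, the \emph{twisted product} over $G$ is defined by
\begin{equation}\label{eq:II}
x_0=u\,x_1x_2\cdots x_n\,u^{-1},\qquad u=x_2x_4\cdots x_{n-1}.
\end{equation}
Sections~\ref{s:constr}--\ref{s:orders} contain the proofs of three lemmas.

\begin{lemma}\label{l:constr}
For $n\ge4$, the codes of proper $n$-frames and the twisted products are critical.
\end{lemma}

\begin{lemma}\label{l:struct}
Let $M$ be a critical $n$-quasigroup. If $n>4$, then $M$ is equivalent to the code of a proper $n$-frame or to a twisted product. If $n=4$ and the order $q$ is finite and odd, then $M$ has a quotient, of order dividing $q$, that is equivalent to the code of a proper $4$-frame.
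\end{lemma}

\begin{lemma}\label{l:orders}
Let $n\ge4$. A proper $n$-frame of order $q$ exists if and only if $q$ is infinite or exceptional for $n$.
\end{lemma}

The first two lemmas give a classification, valid for finite and infinite orders.

\begin{theorem}\label{t:class}
An $n$-quasigroup, $n\ge5$, is critical if and only if it is equivalent to the code of a proper $n$-frame or to a twisted product.
\end{theorem}

The group $G$ in \eqref{eq:II} is nilpotent and nonabelian, so its order, if finite, satisfies (a). All $n$-quasigroups of order $2$, $n\ge3$, are reducible, and the other even orders are exceptional for $n=4$. Hence the three lemmas imply the following.

\begin{theorem}\label{t:main}
Let $n\ge4$. Every irreducible $n$-quasigroup of order $q$ has an irreducible $(n-1)$-retract if and only if $q$ is finite and not exceptional for $n$.
\end{theorem}

For example, the property holds for all $n\ge4$ if $q$ is a product of two odd primes, equal or not, and also if $q=45$ or $q=75$. For $q=2p$ with $p$ prime, including $q=4$, it holds exactly when $n$ is odd. For $q=8$ and $q=27$ it fails for every $n\ge4$.

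Apart from the prime orders \cite{KP}, the following was known. Krotov \cite{K1} constructed critical quasigroups for even $n$ and $4\mid q$, excluded $q=4$ with $n=5,7$ by computer, and asked about odd $n$. An example with $n=4$ and $q=6$ is mentioned in \cite{K3}. Odd arities, and composite orders not divisible by $4$, are listed as open in \cite{K1,KP,K3}. Bespalov \cite{Bes} and Bespalov and Krotov \cite{BK} solved the analogous problem for switching classes of graphs, which covers certain quasigroups of order $p^2$ built from quadratic forms. On that evidence it was conjectured in \cite[Introduction]{BK} that critical quasigroups of odd order do not exist. Theorem~\ref{t:main} settles all these existence questions. For $n=4$ we determine the possible orders, but we do not describe all the critical quasigroups.

\section{Proof of Lemma~\ref{l:constr}}\label{s:constr}

Let $M$ be a code with coordinate set $I$, and let $J$ be a nonempty proper subset of $I$. A \emph{completion} of a tuple on $J$ is a tuple on $I\setminus J$ that extends it to a codeword. We write $u\sim u'$ if $u$ and $u'$ have the same completions. If $u\sim u'$ and they differ in at most one coordinate, then $u=u'$.

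Call $J$ \emph{separable} if $u\sim u'$ for any two tuples on $J$ with a common completion. This condition is symmetric in $J$ and $I\setminus J$, and it passes to retracts. Choose $j\in J$ and prescribe values on $J\setminus\{j\}$. Then $J$ is separable if and only if every tuple $u$ on $J$ satisfies $u\sim u'$ for some $u'$ with the prescribed values. In that case $M$ is given by $g(x_J)=h(x_{I\setminus J})$, where $g(u)=u'_j$ and $h$ is a retract. So $M$ is reducible if and only if it has a separable set $J$ with $2\le|J|\le|I|-2$. If a pair $\{i,j\}$ is separable, then all retracts obtained by fixing $x_i$ or $x_j$ are isotopic, once the coordinates $i$ and $j$ are identified.

\begin{proposition}\label{p:two}
Let $J,X,Y$ be disjoint sets whose union is not $I$. If $J$ is separable in every retract obtained by fixing $X$ and in every retract obtained by fixing $Y$, then it is separable in $M$.
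\end{proposition}
\begin{proof}
Let $u,u'$ have a common completion $v$, and let $w$ be any completion of $u$. Adjusting a coordinate outside $J\cup X\cup Y$, we find a completion of $u$ that agrees with $v$ on $X$ and with $w$ on $Y$. It completes $u'$ by the first hypothesis. Then $w$ completes $u'$ by the second.
\end{proof}

\begin{definition}
A \emph{cycle} of $M$ is a set of $k\ge3$ coordinates, labelled by $Z_k$, such that for each $i\in Z_k$ the pair $\{i-1,i+1\}$ is separable in every retract obtained by fixing $x_i$. A \emph{move at $i$} replaces $(x_{i-1},x_i,x_{i+1})$ by a triple $(x'_{i-1},x_i,x'_{i+1})\sim(x_{i-1},x_i,x_{i+1})$. Either one of $x'_{i-1},x'_{i+1}$ can be prescribed. The code is \emph{cyclic} if all its coordinates form a cycle.
\end{definition}

This pattern occurs in the examples of \cite{K1} and, for length $5$, in case (2) of \cite[Section~5]{KP}.

\begin{proposition}\label{p:pair}
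A reducible cyclic code of length at least $5$ has a separable pair of the form $\{i-1,i+1\}$ or $\{i,i+1\}$. If $\{i,i+1\}$ is separable, then so is $\{i+2,i+3\}$.
\end{proposition}
\begin{proof}
Let $J$ be separable, $2\le|J|\le|I|-2$. Suppose that $i\notin J$ and $i\pm1\in J$ for some $i$. Then Proposition~\ref{p:two}, with $X=\{i\}$ and $Y=J\setminus\{i\pm1\}$, shows that $\{i-1,i+1\}$ is separable. The same argument applies to $I\setminus J$.

In the remaining case there is $i$ with $i,i+1\in J$ and $i+2,i+3\notin J$. Fix values of the other coordinates. The pair $\{i,i+1\}$ is separable in the resulting retract. The moves at $i-2,i-3,\dots,i+3$ turn any tuple on $I\setminus\{i,i+1\}$ into one having the fixed values. So $\{i,i+1\}$ is separable in $M$, and by symmetry so is $\{i+2,i+3\}$. Taking $J=\{i,i+1\}$ gives the last claim.
\end{proof}

\begin{proposition}\label{p:frame}
For $n\ge4$, condition \eqref{eq:I} defines a cyclic code. It is irreducible if and only if the frame is proper.
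\end{proposition}
\begin{proof}
When one $x_i$ varies, the product runs once through a coset of $A$ or $B$. So \eqref{eq:I} is a code. Since $x_0w\in T$ if and only if $w\psi(x_0)\in T$, its cyclic shift is isotopic to the code of the frame $(\Gamma,B,A,T)$. The identity $x_0x_1x_2=(x_0\cdot x_1x_2x_1^{-1})\,x_1\cdot1$ shows that $\{0,2\}$ is separable when $x_1$ is fixed. By shifting, the code is cyclic.

By Proposition~\ref{p:pair} and shifting, it remains to examine the pairs $\{0,2\}$ and $\{0,1\}$. If $\{0,2\}$ is separable, then $(a,1)\sim(1,a)$ on this pair. Hence on $\{0,1,2\}$ we have $(a,b,1)\sim(1,b,a)\sim(bab^{-1},b,1)$, and $[A,B]=1$. The converse is clear.

Both $x_0x_1$ and $x_2\cdots x_n$ range over all of $\Gamma$. So $\{0,1\}$ is separable if and only if the sets $g^{-1}T$ are pairwise equal or disjoint. As $1\in T$, this means that $T$ is a subgroup.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:constr}]
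The codes of proper frames are critical by Proposition~\ref{p:frame}. Let $f(x_1,\dots,x_n)$ be the right side of \eqref{eq:II}. Since $G/Z(G)$ is an elementary abelian $2$-group, the commutator is central, bimultiplicative and symmetric, and its square is $1$. Thus $f=[u,p]\,p$, where $p=x_1\cdots x_n$.

The equation $f=c$ is equivalent to $p\prod_{i\text{ even}}[x_i,c]=c$. This is the equation $x'_1\cdots x'_n=c$, where $x'_i=cx_ic^{-1}$ for even $i$ and $x'_i=x_i$ for odd $i$. So $f$ is a quasigroup, and fixing $x_0$ gives reducible retracts.

Passing to the arguments $(x_2,\dots,x_n,x_1)$ replaces $p$ by $[x_1,p]\,p$ and, modulo $Z(G)$, replaces $u$ by $pux_1$. So $f$ is invariant under cyclic shifts. If $x_2$ is fixed, then $f$ depends on $x_1,x_3$ only through $x_1x_2x_3$. Hence all $(n-1)$-retracts are reducible.

Suppose that $J\subseteq\{1,\dots,n\}$ is separable and $2\le|J|<n$. After a shift, $1\notin J$ and $2\in J$. Put $x$ in a position $j\in J$, put $y$ in a position $l\notin J$, and put $1$ elsewhere. By separability, the value of $f$ does not depend on the choice of $j$. On the other hand, if all arguments except $x_i,x_k$ ($i<k$) equal $1$, then $f=x_ix_k$ when $k-i$ is even, and $f=x_kx_i$ when $k-i$ is odd. Let $xy\ne yx$. Taking $l=1$ shows that all elements of $J$ are even. Taking $l=3$ then shows that $J=\{2\}$, a contradiction.
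\end{proof}

\section{Proof of Lemma~\ref{l:struct}, case $n>4$}\label{s:big}

We first find a long cycle. The auxiliary graph in the next proof is modelled on arguments for critical relational structures \cite{ST} and for switching classes \cite{Bes,BK}. The first step of the proof is in \cite[Proposition~1]{K2}.

\begin{proposition}\label{p:cycle}
A critical $n$-quasigroup $M$, $n\ge5$, either is cyclic, or has odd arity and a cycle of length $n$.
\end{proposition}
\begin{proof}
Join coordinates $a,b$ by an edge if some retract obtained by fixing $x_a$ and $x_b$ is irreducible. By \cite[Theorem~1]{KP}, there is an edge.

Let the retract $x_a=\alpha$, $x_b=\beta$ be irreducible. The retract $x_a=\alpha$ is reducible, and the part of its decomposition that contains $b$ must be a pair $\{b,c\}$. Then fixing $x_b$ or $x_c$ in it by any value gives an irreducible retract. Fixing any other coordinate gives a reducible one, because $n\ge5$. The same holds with $a$ and $b$ exchanged, so irreducibility does not depend on $\alpha$ and $\beta$. Therefore $a$ has exactly two neighbours, and they form a separable pair for every value of $x_a$. So a nontrivial component of the graph is a cycle $Z_k$ of $M$. Assume that $k\le n$.

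Let $k$ be even. Change $x_2$ by a move at $3$, restore $x_4$ by a move at $5$, and continue until $x_{k-2}$ is restored by a move at $k-1$. Only $x_2$ and $x_0$ have changed. Hence $\{0,2\}$ is separable when $x_3,\dots,x_{k-1}$ are fixed. It is also separable when $x_1$ is fixed. By Proposition~\ref{p:two}, $M$ is reducible, a contradiction.

Let $k$ be odd. The $k-1$ moves at $3,5,7,\dots$ (modulo $k$) give prescribed values to $x_2,x_4,x_6,\dots$, that is, to all coordinates of the cycle except $x_0$. So the cycle is a separable set, and $k=n$.
\end{proof}

Consider a cycle of length at least $5$. If $x_{i+1}=c$, a move at $i+1$ that changes $x_{i+2}$ from $y$ to $y'$ acts on $x_i$ by a permutation of $\Sigma_i$. Let $R_i(c)$ be the set of these permutations, over all $y,y'$. Define $L_i(c)$ in the same way from the moves at $i-1$. Each of these sets contains a permutation taking any given point to any other. Call the cycle \emph{associative} if $L_i(c)$ and $R_i(c')$ commute elementwise for all $i,c,c'$.

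\begin{proposition}\label{p:assoc}
A cyclic code $M$ of length $n+1\ge5$ whose cycle is associative is isotopic to the code of an $n$-frame.
\end{proposition}
\begin{proof}
(I) \emph{The alphabets are groups.} This step is the usual solution of the equation of generalized associativity \cite{Bel}. Two commuting transitive groups are regular, and each is the centralizer of the other. So $L_i(c)$ and $R_i(c')$ are regular groups that do not depend on $c,c'$. Fix a codeword and denote all its coordinates by $1$. Then $\Sigma_i$ has a group structure with identity $1$ in which $L_i$ and $R_i$ are the left and the right translations.

The moves at $i$ therefore satisfy
\[
(x,c,y)\sim(x\,\theta_{i,c}(y),c,1)
\]
for a bijection $\theta=\theta_{i,c}:\Sigma_{i+1}\to\Sigma_{i-1}$ with $\theta(1)=1$. The map $y\mapsto\theta^{-1}(x\theta(y))$ belongs to $L_{i+1}$, so it is the left translation by $\theta^{-1}(x)$. Hence $\theta$ is an isomorphism. Identify $\Sigma_{i+1}$ with $\Sigma_{i-1}$ by $\theta_{i,1}$ for $1\le i\le n-1$. The even alphabets become one group $A$, and the odd alphabets one group $B$.

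(II) \emph{$B$ acts on $A$.} Let $i$ be odd, $i+3\le n$. For any $b,b',a'$ and a suitable $a$, some codeword has $(a,b,1,b',a')$ in the positions $i-1,\dots,i+3$. The moves at $i+2$ and $i$ turn this fragment into $(a\,\theta_{i,b}\theta_{i+2,b'}(a'),b,1,b',1)$. Another sequence of moves is
\[
(a,b,1,b',a')\to(a,bb',1,1,a')\to(a\,\theta_{i,bb'}(a'),bb',1,1,1)\to(a\,\theta_{i,bb'}(a'),b,1,b',1).
\]
So $\theta_{i,b}\theta_{i+2,b'}=\theta_{i,bb'}$. It follows that $\theta_b=\theta_{i,b}$ is the same for all odd $i\le n-1$, and that $b\mapsto\theta_b$ is a homomorphism.

Form $\tilde\Gamma=A\rtimes B$ with $bab^{-1}=\theta_b(a)$. For $1\le i\le n-1$, a move at $i$ preserves the product $x_0\cdots x_n\in\tilde\Gamma$ if $i$ is odd or $x_i=1$. Such moves bring every word to the form $(a,b,1,\dots,1)$. Hence $M$ is given by $x_0\cdots x_n\in\tilde T$ for some $\tilde T\subseteq\tilde\Gamma$.

(III) \emph{The group $\Gamma$.} Identify $g,g'\in\tilde\Gamma$ if $ugv\in\tilde T\Leftrightarrow ug'v\in\tilde T$ for all $u,v\in\tilde\Gamma$. This is the syntactic congruence of $\tilde T$. Let $\Gamma$ be the quotient group and $T$ the image of $\tilde T$. Then $M$ is given by \eqref{eq:I}, $1\in T$, and no nontrivial normal subgroup $K$ of $\Gamma$ satisfies $KT=T$. As $M$ is a code, $A$ and $B$ embed in $\Gamma$. Clearly, $\Gamma=AB$ and $A$ is normal.

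Write arbitrary $u,v\in\tilde\Gamma$ as $u=x_0x_1$ and $v=x_3x_4$. For $a\in A$ and $b\in B$, the words
\[
(x_0,x_1,a,bx_3,x_4,1,\dots,1)\quad\text{and}\quad(x_0,x_1\theta_{2,a}(b),a,x_3,x_4,1,\dots,1)
\]
differ by a move at $2$. Hence $ab=\theta_{2,a}(b)\,a$ in $\Gamma$, and $B$ is normal too. As $M$ is a code, $T$ meets each coset of $A$ and of $B$ exactly once.

(IV) \emph{The automorphism $\psi$.} The pairs $(g,h)$ with $gT=Th$ form a subgroup $\Delta$ of $\Gamma\times\Gamma$. The moves at $0$ give $(x_n,x_0,x_1)=(1,1,1)\sim(y,1,b)$, where $b\mapsto y$ is a bijection $B\to\Sigma_n$. Since $x_2\cdots x_{n-1}$ ranges over $\Gamma$, we get $(b,y^{-1})\in\Delta$. In the same way, the moves at $n$ give a bijection $A\to\Sigma_{n-1}$ whose graph lies in $\Delta$. So both projections of $\Delta$ are onto $\Gamma$.

Then the subgroups $\{g:gT=T\}$ and $\{h:Th=T\}$ are normal, hence trivial. Therefore $\Delta$ is the graph of an automorphism $\psi$ with $\psi(B)=\Sigma_n$ and $\psi(A)=\Sigma_{n-1}$. If $n$ is even, $\psi$ interchanges $A$ and $B$. If $n$ is odd, then $a\psi(a)^{-1}\in T\cap A=\{1\}$ for $a\in A$, and likewise for $B$. So $\psi$ is the identity.
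\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:struct}, case $n>4$]
Take the cycle given by Proposition~\ref{p:cycle}. Change $x_{i-2}$ and $x_{i+2}$ to prescribed values by moves at $i-1$ and $i+1$, in either order. The two resulting $5$-tuples differ at most in $x_i$. They have a common completion, because $M$ has a sixth coordinate. So they are equal, and the cycle is associative. If $M$ is cyclic, Propositions~\ref{p:assoc} and~\ref{p:frame} finish the proof.

Otherwise $n$ is odd, and we number the cycle $1,\dots,n$. Let $M_0$ be a retract obtained by fixing $x_0$. A move is determined by any one completion, so $M_0$ has the same moves as $M$. By Proposition~\ref{p:assoc}, we may assume that $M_0$ is the code of a frame. This frame is not proper, since $M_0$ is reducible. If $[A,B]=1$, the moves at $2$ give $(x_1,x_3)\sim(x_1x_3,1)$ in $M$, which contradicts irreducibility. So $T$ is a subgroup. It is normal, because $gTg^{-1}=T\psi(g)g^{-1}$ is a coset of $T$ containing $1$.

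Both $A$ and $B$ map isomorphically onto $G=\Gamma/T$, and $M_0$ becomes $x_1\cdots x_n=1$ in $G$. Thus, for each $i$ modulo $n$, the moves at $i$ are the replacements that preserve $x_i$ and $x_{i-1}x_ix_{i+1}$. The group $G$ is nonabelian, since $\{1,3\}$ is not separable in $M$.

Write $M$ as $x_0=f(x_1,\dots,x_n)$, labelling $\Sigma_0$ so that $f(x,1,\dots,1)=x$. The moves at $n-1,n-3,\dots,2$, followed by those at $n-2,\dots,3$, turn $(x_1,\dots,x_n)$ into $(a,u,1,\dots,1)$. Here $u=x_2x_4\cdots x_{n-1}$ and $au=x_1\cdots x_n$. Now carry $u$ to the right, to position $n-1$, and apply a move at $n$. This gives $f=ua$, which is \eqref{eq:II}.

Alternatively, a move at $1$ removes $u$ and puts $aua^{-1}$ in position $n$. Carrying it to the left, to position $1$, gives $f=a\cdot aua^{-1}$. Hence $a^2u=ua^2$ for all $a,u\in G$, and $M$ is a twisted product.
\end{proof}

\section{Proof of Lemma~\ref{l:struct}, case $n=4$}\label{s:four}

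Two steps of Section~\ref{s:big} need a sixth coordinate: finding a cycle and proving that it is associative. The next two propositions replace them.

\begin{proposition}\label{p:pent}
A critical $4$-quasigroup $M$ of finite odd order $q$ is cyclic.
\end{proposition}
\begin{proof}
Number the coordinates $1,\dots,5$, and let $i,j,k,l,m$ denote them in some order. For fixed $x_k,x_l,x_m$, the code defines a bijection $\varphi_{ij}:\Sigma_i\to\Sigma_j$. When one of the three parameters varies, we get $q$ maps whose graphs partition $\Sigma_i\times\Sigma_j$. The pair $\{i,j\}$ is separable in $M$, or in a retract, exactly when only $q$ maps $\varphi_{ij}$ occur there.

Let $V_m(ij)=V_m(kl)$ be the set of values of $x_m$ for which $\{i,j\}$ is separable in the corresponding retract. For each $m$, the three sets of this kind cover $\Sigma_m$. Since all $3$-retracts are reducible, all $2$-retracts with the same free coordinates are isotopic.

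(*) \emph{If two of the sets $V_3(12),V_4(12),V_5(12)$ are nonempty, then each of the three has at most $q/3$ elements.}

Let $a\in V_4(12)$ and $V_5(12)\ne\emptyset$. By symmetry, it suffices to bound $|V_4(12)|$. Retracts obtained by fixing two different coordinates share $q$ maps $\varphi_{12}$. So there is one set $F=F_{12}$ of $q$ maps that contains $\varphi_{12}(x_3,x_4,x_5)$ whenever $x_m\in V_m(12)$ for some $m$. As $M$ is irreducible, there is $b\notin V_5(12)$. Exchanging $1$ and $2$ if necessary, assume that $b\in V_5(14)$. Then
\begin{equation}\label{eq:ab}
\varphi_{12}(x_3,x_4,b)=\alpha_{x_3}\beta_{x_4}
\end{equation}
for some bijections $\alpha_x,\beta_x$. The group $S=S_{12}=\{g\in\mathrm{Sym}(\Sigma_1):Fg=F\}$ is semiregular, so $|S|$ divides $q$. For every $a'\in V_4(12)$ we have $\{\alpha_x\}_x\,\beta_{a'}=F$, whence
\begin{equation}\label{eq:S}
\beta_a^{-1}\beta_{a'}\in S .
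\end{equation}
This proves the bound if $|S|<q$.

If $|S|=q$, then $F$ is a coset of a regular group. So the $2$-retracts on $\{1,2,4\}$ are isotopic to a group, and $S'=\{\beta_a^{-1}\beta_x\}_x$ is a regular group. If $S'=S$, all the maps \eqref{eq:ab} lie in $F$, contrary to the choice of $b$. So $|V_4(12)|\le|S\cap S'|\le q/3$, and (*) is proved.

By (*), each of the ten pairs $\{i,j\}$ contributes at most $q$ to $\sum_{\{i,j\}}\sum_m|V_m(ij)|$. By the covering property, this sum is at least $10q$. So equality holds throughout. For each $m$, the three sets partition $\Sigma_m$. For each pair, the three cardinalities are either $q,0,0$ or $q/3,q/3,q/3$. Disjoint pairs share a set, so all ten pairs are of the same type.

Suppose they are of the first type. Then each coordinate selects a pairing of the other four, and no pair is used twice. Rename the coordinates $0,\dots,4$ so that $0$ selects $14|23$. The pair $02$ cannot be selected by $3$, so by symmetry we may let $1$ select $02|34$. Then $2,3,4$ must select $13|04$, $24|01$, $03|12$, respectively. Hence $M$ is cyclic.

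(**) \emph{The second type is impossible.}

For this type, $F_{ij}$ and $S_{ij}$ are defined for all $i\ne j$. Take $a\in V_4(12)$ and $c\in V_3(12)$. From \eqref{eq:ab},
\[
\varphi_{12}(x_3,x_4,b)=\varphi_{12}(x_3,a,b)\,\varphi_{12}(c,a,b)^{-1}\,\varphi_{12}(c,x_4,b).
\]
The case $b\in V_5(13)$ is symmetric. So every map $\varphi_{ij}$ belongs to $F_{ij}F_{ij}^{-1}F_{ij}$. If $|S_{ij}|=q$, this set equals $F_{ij}$ and $M$ is reducible. Hence $|S_{ij}|\le q/3$.

Fix $x_4\in V_4(12)$ and $x_5\in V_5(13)$. In the resulting $2$-retract, the maps $\varphi_{12}$ form $F_{12}$ and the maps $\varphi_{13}$ form $F_{13}$. So $g\in S_{13}$ if and only if some triple $(g,h,\mathrm{Id})$ preserves this retract. Equivalently, $\varphi g\varphi^{-1}$ is the same permutation $h$ for all $\varphi\in F_{12}$. The last condition does not involve the index $3$, so $S_{13}=S_{14}=S_{15}$. By symmetry, $S_i=S_{ij}$ does not depend on $j$. The condition is also symmetric in $g$ and $h$, so the maps in $F_{ij}$ conjugate $S_i$ onto $S_j$. Then so do all the maps $\varphi_{ij}$. Therefore the orbits of the groups $S_i$ define a quotient of $M$.

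By \eqref{eq:S}, a change of $x_4$ within $V_4(12)$ can be compensated by a change of $x_1$ within its orbit. So $V_4(12)$ lies in one orbit of $S_4$. Comparing sizes, we see that the orbits of $S_m$ are exactly the three sets $V_m(ij)$. Thus the quotient has order $3$. Like every code of order $3$, it can be written as $s_1+\dots+s_5=0$ over $Z_3$. Let $t(ij|kl)\in Z_3$ be the label of $V_m(ij)$, and put
\[
\varepsilon(i,j,k,l)=t(ik|jl)-t(il|jk).
\]
The three pairings of $\{i,j,k,l\}$ have distinct labels. So $\varepsilon\ne0$, and $\varepsilon$ changes sign under every transposition of its arguments.

Take $a\in V_4(23)$, $a'\in V_4(13)$, $b\in V_5(23)$, $b'\in V_5(13)$. Consider the two retracts $(x_4,x_5)=(a,b')$ and $(x_4,x_5)=(a',b)$. In both, the maps $\varphi_{23}$ form $F_{23}$, so the retracts differ by a permutation $g$ of $\Sigma_1$. In both, the maps $\varphi_{13}$ form $F_{13}$, so $g\in S_1$. Hence they have the same image in the quotient:
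\[
t(23|15)+t(13|24)=t(13|25)+t(23|14).
\]
This says that $\varepsilon(1,2,3,4)=\varepsilon(1,2,3,5)$. By symmetry, replacing any one argument of $\varepsilon$ by the missing index does not change its value. Then
\[
\varepsilon(1,2,3,4)=\varepsilon(1,2,3,5)=\varepsilon(1,2,4,5)=\varepsilon(1,2,4,3)=-\varepsilon(1,2,3,4),
\]
a contradiction.
\end{proof}

If $0,1,2,3,4$ is a cycle of a code of length $5$, then so is $0,2,4,1,3$, because the complement of a separable set is separable.

\begin{proposition}\label{p:quot}
Let $M$ be an irreducible cyclic code of length $5$ and finite order $q$. If neither of these two cycles is associative, then $M$ has an irreducible cyclic quotient whose order is a proper divisor of $q$.
\end{proposition}
\begin{proof}
The commutation condition at $i$ says that all $2$-retracts on $\{i-2,i,i+2\}$ are isotopic to groups. The pair $\{i-2,i+4\}$ is separable when $x_{i+1}$ is fixed. So the condition at $i$ implies the condition at $i+2$, and hence at every coordinate. Thus, for both cycles, it fails at $0$.

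Write $x_0=f(y_1,y_2,y_3,y_4)$, where $(y_1,y_2,y_3,y_4)=(x_1,x_2,x_4,x_3)$ and the indices of $y$ are taken modulo $4$. The pair $\{x_0,y_j\}$ is separable when $y_{j-1}$ is fixed. So changing $y_j$ from $y$ to $y'$ acts on $f$ by a permutation $\pi_j(y,y';y_{j-1})$ of $\Sigma_0$. Let $\Pi_j(c)$ be the set of all $\pi_j(y,y';c)$.

(I) \emph{The set $\Pi_j=\Pi_j(c)$ does not depend on $c$ and is normalized by $\Pi_{j-1}$ and $\Pi_{j+1}$.}

For $y_{j+1}=b$, the maps $y_{j+2}\mapsto f$ form a set $F(b)$ of $q$ maps. All of them are obtained by varying only $y_j$, or only $y_{j-1}$. Hence $\Pi_j(c)=F(b)F(b)^{-1}$ for all $b,c$. Also $F(b')=\pi_{j+1}(b,b';y)F(b)$ for every $y$, so $\Pi_{j+1}$ normalizes $\Pi_j$. Finally, changing $y_{j-1}$ and $y_j$ in the two possible orders gives
\begin{equation}\label{eq:conj}
\pi_j(y,y';c')=\xi\,\pi_j(y,y';c)\,\xi^{-1},\qquad \xi=\pi_{j-1}(c,c';y_{j-2}),
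\end{equation}
so $\Pi_{j-1}$ normalizes $\Pi_j$.

Let $G_j$ be the transitive group generated by $\Pi_j$, and let $\Omega=\langle G_1,\dots,G_4\rangle$. By the first paragraph, $[G_j,G_{j+2}]\ne1$ for every $j$. Put $K_j=[G_{j-1},G_j]$, and let $N_j$ be the normal closure of $K_j$ in $\Omega$. By (I), $K_j$ is a normal subgroup of $G_{j-1}$.

(II) \emph{$N_j$ centralizes $G_{j+1}$; in particular, $N_j$ is semiregular.}

By \eqref{eq:conj}, conjugation by $\pi_j(y,y';c)$ takes $\pi_{j+1}(b,b';y)$ to $\pi_{j+1}(b,b';y')$, whatever $c$ is. So, again by \eqref{eq:conj}, $\pi$ and $\xi\pi\xi^{-1}$ induce the same automorphism of $G_{j+1}$ for all $\pi\in\Pi_j$ and $\xi\in\Pi_{j-1}$. This extends first to all $\pi\in G_j$ and then to all $\xi\in G_{j-1}$. Thus $K_j$ lies in the largest normal subgroup of $G_{j-1}$ that centralizes $G_{j+1}$. That subgroup is normal in $\Omega$, because $G_j$ and $G_{j+2}$ normalize both $G_{j-1}$ and $G_{j+1}$. So it contains $N_j$.

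(III) \emph{$K_j$ does not centralize $G_{j+2}$.}

Suppose it does. Let $\pi_c=\pi_j(y,y';c)$, $\eta=\pi_{j+2}(z,z';b)$, and $e\in\Sigma_0$. Choose $c'$ so that $f=e$ at $(y_{j-1},y_j,y_{j+1},y_{j+2})=(c',y,b,z)$. Changing $y_j$ and $y_{j+2}$ in the two orders gives $\eta\pi_{c'}(e)=\pi_{c'}\eta(e)$. By \eqref{eq:conj}, $\pi_c\pi_{c'}^{-1}$ lies in $K_j$, so it commutes with $\eta$. Hence $\eta\pi_c(e)=\pi_c\eta(e)$. This gives $[G_j,G_{j+2}]=1$, a contradiction.

(IV) \emph{The quotient.}

Choose $j$ with $|N_j|$ maximal, and put $W=N_{j-1}\cap N_j$. The nontrivial group $[K_j,G_{j+2}]$ lies in $N_j$ and in $[G_{j-1},G_{j-2}]=K_{j-1}$. So $W\ne1$. By (II) and (III), $G_{j+1}$ centralizes $N_j$ but not $N_{j-1}$. Hence $W\ne N_{j-1}$ and, by the choice of $j$, $W\ne N_j$. As $W$ is normal in $\Omega$, it contains neither $K_{j-1}$ nor $K_j$.

Call the $q/|W|$ orbits of $W$ \emph{blocks}. They are permuted by $\Omega$. Since $N_{j-1}$ and $N_j$ are semiregular, both $K_{j-1}$ and $K_j$ act nontrivially on the blocks.

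Suppose that $\pi_i(y,y';c)$ preserves the block of a point $e$. Write $e$ as a value of $f$ with $y_{i-1}=c$ and $y_i=y$. A change of $y_{i+2}$ applies the same element of $\Omega$ to $e$ and to $\pi_i(y,y';c)(e)$, and it can take $e$ to any point. So $\pi_i(y,y';c)$ preserves every block. By \eqref{eq:conj}, the same then holds for every $c$. Identify two values $y,y'$ of $y_i$ when this happens. Then a change of one argument preserves the block of $f$ if and only if the old and new values are identified. So we obtain a quotient $\bar M$ of order $q/|W|$. The moves of $M$ induce moves of $\bar M$, so $\bar M$ is cyclic.

Suppose that $\bar M$ is reducible. Apply Proposition~\ref{p:pair} to both cycles. It shows that either all five pairs $\{i,i+1\}$ or all five pairs $\{i,i+2\}$ are separable in $\bar M$. So $\{x_0,y_l\}$ is separable for $l=j-1$ or $l=j$. Then the action of $\pi_l(y,y';c)$ on the blocks does not depend on $c$. By \eqref{eq:conj}, $K_l$ acts trivially on the blocks, a contradiction.
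\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:struct}, case $n=4$]
By Proposition~\ref{p:pent}, $M$ is cyclic. Repeated use of Proposition~\ref{p:quot} gives an irreducible quotient, of order dividing $q$, with an associative cycle of length $5$. Now apply Propositions~\ref{p:assoc} and~\ref{p:frame}.
\end{proof}

\section{Proof of Lemma~\ref{l:orders}}\label{s:orders}

We use a standard consequence of the transfer.

\begin{proposition}[{\cite[Theorem~5.18]{Is}}]\label{p:transfer}
If a Sylow subgroup $S$ of a finite group $G$ is abelian, then $G'\cap S\cap Z(N_G(S))=1$.
\end{proposition}

\begin{corollary}\label{c:gcd}
Let $|G|$ be cube-free, and let $P>1$ be the order of a Sylow $p$-subgroup of $G'$. Then some prime $r$ divides both $|G|$ and $P-1$.
\end{corollary}
\begin{proof}
A Sylow $p$-subgroup $S$ of $G$ is abelian. By Proposition~\ref{p:transfer}, $N_G(S)/S$ acts nontrivially on $S\cap G'$, a group of order $P\in\{p,p^2\}$. Every prime other than $p$ that divides $|\mathrm{Aut}(S\cap G')|$ divides $P-1$.
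\end{proof}

For a proper frame, put
\[
U=\langle T\rangle,\qquad E=U\cap A,\qquad D=A\cap B,\qquad H=A/D,\qquad C=U\cap D.
\]
Since $U\ne T$ and $T$ is a transversal of $A$, we have $E\ne1$.

If $n$ is odd, then $T$ is central. Indeed, $ata^{-1}\in T\cap At=\{t\}$ for $a\in A$ and $t\in T$, and likewise for $B$. As $\Gamma=AT$ and $[A,B]\ne1$, the group $A$ is then nonabelian.

If $n$ is even, then
\begin{equation}\label{eq:T}
T=\{g\psi(g)^{-1}:g\in\Gamma\},
\end{equation}
because these elements lie in $T$, and those with $g\in A$ already meet every coset of $B$. Conversely, the set \eqref{eq:T} always satisfies $gT=T\psi(g)$.

\begin{proposition}\label{p:U}
Consider a proper $n$-frame of finite odd order, with $n$ even. Then $U$ is normal in $\Gamma$ and $C\le U'\cap Z(U)$. Moreover, $\Gamma/D=A/D\times B/D$ can be identified with $H\times H$ so that the image of $U$ is $\{(h,k):hk\in H'\}$.
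\end{proposition}
\begin{proof}
The subgroup $U$ is $\psi$-invariant by \eqref{eq:T}. It is normal because $gtg^{-1}=(gt\psi(g)^{-1})(g\psi(g)^{-1})^{-1}$. For $d\in D$ we have $d\psi(d)^{-1}\in T\cap A$, so $\psi(d)=d$. Applying this to $g^{-1}dg$ shows that $g\psi(g)^{-1}$ commutes with $d$. Hence $C\le Z(U)$.

Identify $B/D$ with $H$ by means of $\psi$. Then $T$ maps bijectively onto $\{(h,h^{-1}):h\in H\}$. Using \eqref{eq:T} with $g\in B$, we see that $\psi$ acts on $H\times H$ as $(h,k)\mapsto(k,h)$. The image of $U$ is normal and is generated by the elements $(h,h^{-1})$. So it contains $H'\times1$ and equals $\{(h,k):hk\in H'\}$.

The map $t\mapsto t\psi(t)^{-1}$ sends $T$ to $T$ and corresponds to $h\mapsto h^2$. It is bijective, as $|H|$ is odd. So the endomorphism $u\mapsto u\psi(u)^{-1}$ of $U/U'$ is surjective, hence injective. Since $\psi$ fixes $C$ pointwise, $C\le U'$.
\end{proof}

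\begin{proof}[Proof of Lemma~\ref{l:orders}]
(I) \emph{Necessity.} Let a proper $n$-frame have finite order $q$. We may assume that $q$ is cube-free.

Let $n$ be odd. Take a subgroup $E_0\le E$ of prime order $\ell$; it is central in $A$. The group $A/E_0$ is nonabelian, since otherwise $A$ would be nilpotent with abelian Sylow subgroups. By Corollary~\ref{c:gcd}, $Pr\ell$ divides $q$ for a prime power $P>1$ and a prime $r\mid P-1$. This is (b).

Let $n$ be even. The order $2$ is excluded by Lemma~\ref{l:constr}, and the other even orders satisfy (c). So let $q$ be odd. By Proposition~\ref{p:U}, $|U/C|=|H||H'|$. There are two cases.

Case 1: $C\ne1$. Let a prime $p$ divide $|C|$. By Propositions~\ref{p:transfer} and~\ref{p:U}, a Sylow $p$-subgroup of $U$ is nonabelian. As $C$ is central in $U$, it follows that $p^2$ divides $|H||H'|$. But $p$ divides $|D|$, and $q=|D||H|$ is cube-free. So $p$ divides each of $|H|$ and $|H'|$ exactly once. Then $p^2\mid q$, and $\gcd(q,p-1)>1$ by Corollary~\ref{c:gcd}. This is (d) with $P_1=P_2=p$.

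Case 2: $C=1$. Then $E$ maps isomorphically onto $H'$, so $H'\ne1$. The group $L=A/E\cong\Gamma/U$ is nonabelian, because $[A,B]\le D$ embeds in it. Since $A/DE\cong H/H'$ is abelian, $|L'|$ divides $|D|$. Apply Corollary~\ref{c:gcd} to $L$ and to $H$. We get prime powers $P_1,P_2>1$ and primes $r_i\mid P_i-1$ such that
\[
P_1\text{ divides }|D|,\quad P_1r_1\text{ divides }|A/E|,\quad P_2\text{ divides }|E|,\quad P_2r_2\text{ divides }|A/D|.
\]
So both $P_1P_2r_1$ and $P_1P_2r_2$ divide $q$. This is (d).

(II) \emph{Sufficiency.} As in \cite{K1}, we may multiply by an abelian group $X$: if $(\Gamma,A,B,T)$ is a proper frame, then so is $(\Gamma\times X,A\times X,B\times X,T\times\{1\})$. This gives all multiples of the orders constructed below, and all infinite orders.

\emph{Odd $n$.} Let $G$ be a nonabelian group with an epimorphism $\chi:G\to Z_r$, $r>1$, whose kernel contains a central element $z\ne1$. Adjoin a central element $t$ with $t^r=z$, obtaining a group $\Gamma$ in which $G$ has index $r$. Put
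\[
A=G,\qquad B=\{gt^k:\chi(g)\equiv k\bmod r\},\qquad T=\{1,t,\dots,t^{r-1}\}.
\]
This is a frame of order $|G|$. It is proper, since $[A,B]=G'$ and $z\notin T$. For (a), take a nonabelian group $G$ of order $p^3$. For (b), take a prime $r\mid\gcd(s,P-1)$ and $G=(\mathbb F_P\rtimes Z_r)\times Z_{s/r}$, with $Z_r$ acting faithfully.

\emph{Even $n$.} We give $\Gamma,A,B,\psi$ and compute $T$ from \eqref{eq:T}. In each case $T$ is evidently a common transversal of $A$ and $B$.

For (c), let $\Gamma$ be the dihedral group generated by a rotation $\rho$ of order $q$ and a reflection $\sigma$. Put $A=\langle\rho^2,\sigma\rangle$, $B=\langle\rho^2,\rho\sigma\rangle$, $\psi(\rho)=\rho$, and $\psi(\sigma)=\rho\sigma$. Then $T=\{1,\rho^{-1}\}$ and $[A,B]=\langle\rho^2\rangle$. The frame is proper because $q>2$.

For (a), it remains to treat $q=p^3$ with $p$ odd. Let $\Gamma=\mathbb F_p^2\times\mathbb F_p^2\times\mathbb F_p$ with the product
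\[
(u,v,z)(u',v',z')=\bigl(u+u',\ v+v',\ z+z'+\det(u,v')+\det(v,u')\bigr).
\]
Put $A=\{(u,0,z)\}$, $B=\{(0,v,z)\}$, and $\psi(u,v,z)=(v,u,z)$. Then $T=\{(w,-w,0)\}$. The product of $(w,-w,0)$ and $(w',-w',0)$ has last coordinate $-2\det(w,w')$. The commutator of $(u,0,0)$ and $(0,v,0)$ is $(0,0,2\det(u,v))$. So the frame is proper.

For (d), there are a nonabelian group $H=\mathbb F_{P_2}\rtimes Z_s$ and a nontrivial homomorphism $\chi:H\to\mathbb F_{P_1}^*$. Let $\Gamma=\mathbb F_{P_1}\rtimes(H\times H)$, where $(h,k)$ acts as multiplication by $\chi(h)\chi(k)$. Put $A=\mathbb F_{P_1}\rtimes(H\times1)$ and $B=\mathbb F_{P_1}\rtimes(1\times H)$. Let $\psi$ fix $\mathbb F_{P_1}$ pointwise and exchange the two copies of $H$. Then $T=\{(h,h^{-1}):h\in H\}$ is not a subgroup, since $H$ is nonabelian, and $[A,B]\ne1$, since $\chi$ is nontrivial.
\end{proof}

\section{Sublinear $n$-quasigroups of odd order}\label{s:sub}

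Following \cite{KP}, call an $n$-quasigroup of order $k$ \emph{sublinear} if each of its $2$-retracts is isotopic to $Z_k$. It was observed there that, for prime $k$, the reducibility of sublinear quasigroups need only be verified in one arity. The same holds for every odd $k$, including the exceptional ones.

\begin{corollary}
No sublinear quasigroup of odd order $k$ is critical. Hence, if all sublinear $m$-quasigroups of order $k$ are reducible for some $m\ge3$, then so are all sublinear $n$-quasigroups of order $k$ with $n\ge m$.
\end{corollary}
\begin{proof}
A finite twisted product has even order. So, by Lemma~\ref{l:struct}, a critical sublinear quasigroup of odd order has a quotient equivalent to the code of a proper frame of odd order. The retract $x_0x_2x_4=1$ of that code is a quotient of an isotope of $Z_k$. Since isotopic groups are isomorphic, $A$ is cyclic.

For odd $n$ this is impossible, as $A$ is nonabelian. For even $n$, Proposition~\ref{p:U} shows that $U/C\cong H$ is cyclic, so $U$ is abelian. Then $C\le U'=1$ and $|U|=|H|=|T|$. Thus $T$ is a subgroup, a contradiction.

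The second claim follows by induction on $n$, since retracts of sublinear quasigroups are sublinear.
\end{proof}

\end{document}
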